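# Rigorous Bounds on Magnetization Reversal in a Kinetic Ising Model of Fe Sesquilayers on W(110)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetization reversal in iron sesquilayers on W(110) is limited by the pinning of domain walls at second-layer islands. The coercivity has been calculated from a two-layer kinetic Ising model by extrapolating a barrier proportional to $1/H$ to weak fields. We prove that at low temperatures this extrapolation fails for every random island pattern of finite correlation range $R$. The logarithm of the switching time is at most of order $R^{1/3}H^{-2/3}$, up to logarithms of the field and the sample size. For square islands we also prove that a barrier of order at least $1/H$ persists while the critical fluctuation fits inside an island. The weak-field bound implies that the inverse coercivity grows faster than linearly in the logarithm of the period of the applied field.

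## I. Introduction

Between one and two atomic layers, iron grown on W(110) forms a closed monolayer covered by second-layer islands [1]. These sesquilayers have a very large coercivity near 1.5 monolayers, which is attributed to domain-wall pinning at the islands [2]. Their hysteresis also depends on the frequency of the applied field [3].

Kolesik, Novotny and Rikvold [4] reproduced these observations with a kinetic Ising model. Arguing that the critical fluctuation of the wall has a size proportional to $1/H$, they fitted the simulated switching times to a form whose dominant term is

$$t_{\rm sw}\approx \frac{B}{(\mu H)^2}\exp\Big(\frac{\Delta}{k_BT\,\mu H}\Big).\tag{1}$$

They obtained the coercivity by extrapolating Eq. (1) to weak fields. They asked whether it survives when the fluctuation is larger than the islands, and gave reasons to expect that it does.

The creep theory of an elastic line predicts instead a barrier proportional to $H^{-1/4}$ [5], and this law is observed in Pt/Co/Pt films [6]. Its derivation uses scaling and renormalization-group arguments and starts from an effective interface model. For the Ising spins themselves, rigorous work has concentrated on the nucleation scale $\exp({\rm const}/H)$ [7]. The closest result for a disordered lattice is by Bodineau, Graham and Wouts [8]. In the diluted Ising model they show that supercritical droplets spread at a cost that is negligible on this scale. To our knowledge, no bound with a power of $1/H$ smaller than one has been published for a wall in a quenched random Ising ferromagnet.

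This article has two aims. The first is to prove such a bound, with exponent $2/3$, on the two-layer lattice of Ref. [4], for any coverage and with an explicit dependence on the island size. The second is to locate the field below which Eq. (1) breaks down. The results hold at every fixed temperature below a threshold that we do not optimize. We do not claim that this range includes the temperatures simulated in Ref. [4], and we do not prove the exponent $1/4$.

Section II defines the model. Section III states and proves the bounds. Section IV summarizes them and derives the consequence for the frequency dependence of the coercivity.

## II. Lattice model of an ultrathin iron film

The sites $x=(x_1,x_2)$ form a square lattice that is periodic in $x_1$ with period $N$. We call $x_2$ the row. Every site carries a first-layer vertex. It also carries a second-layer vertex if $\eta_x=1$, and is bare if $\eta_x=0$. Bonds join nearest neighbors within a layer, and join the two vertices on a covered site. Distances are maximum-norm distances between sites.

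The spins $s_i=\pm1$ have Gibbs weight

$$\exp\Big(K\sum_{\langle ij\rangle}s_is_j+h\sum_i s_i\Big),\qquad K=\frac{J}{k_BT},\quad h=\frac{\mu H}{k_BT}>0 .$$

The sample consists of rows $1,\dots,M$ and is free at its far end. Row $0$ is frozen at $+1$ and represents a stable domain that has reached the sample. All other spins start at $-1$ and follow the Glauber (heat-bath) dynamics at rate one per spin. The switching time $t_{\rm sw}$ is the first time at which the thermal average of the fraction of plus spins reaches 90%. We write $\Lambda=\ln(NM)$.

A random pattern has *range* $R$ if

$$\eta_x=f\big((\xi_{x+z})_{|z|\le R}\big),$$

where the $\xi_x$ are independent and identically distributed and $f$ is any measurable function. An example is a set of randomly placed islands of arbitrary shapes and diameter at most $R$. Probabilities and averages over the pattern are denoted by $\mathbb P$ and $\mathbb E$, and thermal averages by $\langle\cdot\rangle$.

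By *monotonicity* we mean the FKG inequality and its standard consequences [9]. In particular, raising the field or the boundary spins raises the Gibbs measure and the dynamics stochastically. If $\nu\preceq\nu'$, their marginals on a set $S$ are within total-variation distance

$$\sum_{i\in S}\big[\nu'(s_i=+)-\nu(s_i=+)\big].\tag{2}$$

## III. Results for the switching time

### A. Statement of the bounds

Fix $K\ge K_0$, where $K_0$ is a large absolute constant. The positive constants $c$ and $C$ depend only on $K$ and may change from line to line.

**Theorem 1 (weak fields).** *Suppose that*

$$h\le c,\qquad N\ge h^{-2},\qquad R\ge\ln(1/h),\qquad hR\Lambda\le c .$$

*For any pattern of range $R$, with $\mathbb P$-probability at least $1-1/(NM)$,*

$$t_{\rm sw}\le t_*:=\exp\big[C(R\Lambda)^{1/3}h^{-2/3}\big].\tag{3}$$

*On the same event, the spin distribution is within total-variation distance $1/(NM)$ of equilibrium at all times $t\ge t_*$.*

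A pattern of range $R$ also has every larger range, so the lower bound on $R$ costs only a logarithm. For given islands and samples of size polynomial in $1/h$, Eq. (3) reads $\ln t_{\rm sw}\le C[h^{-1}\ln(1/h)]^{2/3}$. This excludes Eq. (1) as $H\to0$ for every $\Delta>0$.

**Theorem 2 (stronger fields).** *Let $h\le1/100$ and $\rho\ge100$. Suppose that at least one fifth of the spins lie on fully covered $\rho\times\rho$ squares whose neighboring sites are bare. Then*

$$t_{\rm sw}\ge c\rho^{-4}\exp\big[c\min(\rho,1/h)\big].$$

Both theorems apply to the following film. Give the sites independent uniform labels. Place the corner of a $\rho\times\rho$ island at each site whose label is the largest within distance $\rho+1$. The range is $2\rho$ and the coverage is close to 1.25 monolayers. In a large sample about 40% of the spins lie on islands. For large $\rho$ the two theorems give, with high probability,

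$$h\ln t_{\rm sw}\ \begin{cases}\ \ge c, & 1/\rho\le h\le c/\ln\rho,\\[2pt] \ \le C(h\rho\Lambda)^{1/3}, & h\le c/(\rho\Lambda),\end{cases}\tag{4}$$

where the second line assumes $\rho\ge\ln(1/h)$ and $N\ge h^{-2}$. The effective value of $\Delta$ therefore starts to fall when $1/h$ reaches the island size, to within the factor $\Lambda$.

The idea behind Theorem 1 is a balance of free energies. A wall segment of length $W$ has free-energy fluctuations of order at most $\sqrt{RW}$, and it gains about $hW^2$ by advancing a distance $W$. The gain dominates at the scale

$$W=\big\lceil A(R\Lambda)^{1/3}h^{-2/3}\big\rceil .\tag{5}$$

We show that the wall detaches from the rear edge of a strip of this width. Such a strip equilibrates in a time $e^{CW}$.

The constant $A\ge1$ is fixed in Lemma 5, and the constant $c$ of Theorem 1 is chosen afterwards. Since $hW\le2A(hR\Lambda)^{1/3}$ and $R\Lambda/W\le(hR\Lambda)^{2/3}$, we may assume that $hW\le1/4$. We may also assume that $R\Lambda$ and $h^{-1/2}$ are as small as we wish compared with $W$. The constants $C$ in Secs. III B–D do not depend on $A$.

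### B. Contours

A *box* is a rectangle of sites, together with their vertices, of width less than $N$. Its top row lies at most $W$ rows above its bottom row, which we call the *floor*. The boundary spins are frozen. The weight includes only the field on interior spins and the bonds with an interior end.

Let $I$ be an interval of $|I|$ floor sites that contains no corner. We write $\nu^I$ and $Z(I)$ for the Gibbs measure and partition function with plus spins on $I$ and minus spins on the rest of the boundary. A plus or minus *path* consists of interior vertices of that sign. It is *joined* to a part of the boundary if it contains a neighbor of that part.

Call two bonds adjacent if they lie on a common square. A square is a first-layer plaquette, or a vertical plaquette containing a second-layer bond. The squares generate all cycles of the box. Hence a set of bonds is the edge boundary $\partial U$ of a vertex set $U$ exactly when it meets every square an even number of times (compare Ref. [10]).

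It follows that, if a set $X$ avoids the top and sides of the box, each connected component of $\partial X$ has the form $\partial U$, with $U$ also avoiding the top and sides. We call these components *contours*. The set $X$ is the symmetric difference of the sets $U$, so each connected subset of $X$ lies in one of them.

Every row and every vertical line that meets $U$ contains a bond of $\partial U$. For a contour with $n$ bonds this gives

$$\operatorname{diam}U\le n,\qquad |U|\le2Wn .$$

At most $D^n$ such contours enclose a given vertex, where $D$ is an absolute constant.

Suppose that $U$ is interior and that all but $k$ bonds of its contour are broken. Because $2h|U|\le n$, flipping $U$ multiplies the weight by at least

$$\exp[(2K-1)n-4Kk].\tag{6}$$

We take $K_0$ so large that $De^{1-2K/3}\le e^{-K/3}\le1/100$. In particular, $\sum_{n\ge r}(De^{1-2K})^n\le2e^{-Kr}$.

**Lemma 1.** *The following hold for every pattern.*

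*(a) With minus boundary spins and any field in $[-h,h]$, a given vertex lies on a plus path of diameter at least $r\ge0$ with probability at most $2e^{-K\max(r,1)}$. The same holds with the signs exchanged.*

*(b) Under $\nu^I$, the broken bonds contain a unique contour $\Gamma=\partial U$ for which $U$ meets the boundary, and $U$ meets it exactly in $I$. Moreover, $\nu^I(|\Gamma|>20|I|)\le e^{-|I|}$ and $\langle|\Gamma|\rangle\le C|I|$.*

*Proof.* In (a) the path is enclosed by one contour of broken bonds. Summing the inverse of Eq. (6) over these contours gives the bound.

In (b) the first-layer boundary is a cycle with two broken bonds. It meets each contour an even number of times, so these two bonds lie on the same contour $\Gamma$. Flipping $U$, including $I$, produces a configuration with minus boundary spins. At most four bonds of $\Gamma$ lie in the floor and carry no weight. Also $Z(\emptyset)/Z(I)\le e^{4K|I|}$. Hence

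$$\nu^I(|\Gamma|\ge n)\le2e^{4K|I|+8K-Kn},$$

which gives both estimates. ∎

Conditioning on $\Gamma$ fixes the spins on the squares that meet $\Gamma$. They are plus in $U$ and minus outside $U$, and there is no other constraint. The remaining spins therefore have Gibbs distributions with plus boundary conditions inside $U$ and minus boundary conditions outside.

### C. Free energy of a wall segment

For a box $V$ define

$$\Phi_V(I)=\ln\frac{Z(I)}{Z(\emptyset)}=\ln\langle F_I\rangle^{\emptyset},\qquad F_I=\exp\Big(2K\sum_{i\sim I}s_i\Big).$$

The sum runs over the interior neighbors of $I$. The function $F_I$ is increasing.

**Lemma 2.** *(a) Let $I$ be the union of disjoint intervals $I_1$ and $I_2$, and put $X=\Phi_V(I)-\Phi_V(I_1)-\Phi_V(I_2)$. Then $X\ge0$, and*

$$\nu^I(\text{no plus path joins }I_1\text{ to }I_2)\le e^{-X}.\tag{7}$$

*(b) If $V\subset V'$ have their floors in the same row, then $\Phi_V(I)\le\Phi_{V'}(I)$. If, in addition, all interior vertices of $V'$ within distance $22|I|$ of $I$ are interior to $V$, then $\Phi_{V'}(I)\le\Phi_V(I)+1$.*

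*Proof.* (a) We have $F_I=F_{I_1}F_{I_2}$, so $X\ge0$ by FKG. Let $\mathcal D$ be the event in Eq. (7).

Under $\nu^\emptyset$, reveal the neighbors of $I_1$, the plus clusters containing them, and the neighbors of these clusters. This determines $F_{I_1}$ and $\mathcal D$. On $\mathcal D$, every revealed neighbor of $I_2$ is minus, and the unrevealed spins have minus boundary conditions. By monotonicity, the conditional mean of $F_{I_2}$ is then at most $\langle F_{I_2}\rangle^\emptyset$. Thus

$$\langle F_I\mathbf 1_{\mathcal D}\rangle^\emptyset\le\langle F_{I_1}\rangle^\emptyset\langle F_{I_2}\rangle^\emptyset .$$

Dividing by $\langle F_I\rangle^\emptyset$ gives Eq. (7).

(b) The first inequality is monotonicity. For the second, let $P$ be the set of vertices joined to $I$ by plus paths. Let $\bar P$ consist of $P$ and the interior neighbors of $P\cup I$. Flipping $P$ shows that a given $P$ contributes

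$$a(P)\,\nu^\emptyset(s\equiv-1\text{ on }\bar P)$$

to $Z(I)/Z(\emptyset)$. The factor $a(P)$ depends only on the bonds and fields touching $P\cup I$.

If $\bar P$ is interior to $V$, this factor is the same in both boxes, and the probability is at least as large in $V$ as in $V'$. Summing over such $P$ gives

$$e^{\Phi_{V'}(I)}\,\nu^I_{V'}(\bar P\text{ is interior to }V)\le e^{\Phi_V(I)}.$$

Since $P\subset U$, Lemma 1(b) shows that the probability on the left exceeds $1/e$. ∎

Let $V(I)$ be the box of height $W$ whose sides are at distance $25|I|$ from $I$. For $|I|=\ell$, put $\varphi(\ell)=\mathbb E\,\Phi_{V(I)}(I)$. By translation invariance this does not depend on the position of $I$.

The next lemma shows that, at some scale, one long segment is much more favorable than two segments of half the length.

**Lemma 3.** *There is an integer $\ell$ with $W/400\le\ell\le400K/h$ such that*

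$$\varphi(2\ell)-2\varphi(\ell)\ge hW^{3/2}\sqrt\ell/160 .$$

*Proof.* Put $\ell_0=\lfloor W/200\rfloor$ and $w=25\ell_0\le W/8$. Let $L=2^n\ell_0$ be the smallest such multiple with $L\ge400K/h$, and take $|I|=L$.

For $u=w$ or $W$, consider the block above $I$ lying between rows $W-u$ and $W$, with free sides. Let $Z_u^{ab}$ be its partition function with floor spins $a$ and top spins $b$. The ratio $Z_u^{+-}/Z_u^{++}$ is the mean, under plus boundary conditions, of a decreasing function of the spins next to the top row. Monotonicity gives

$$Z_W^{+-}/Z_W^{++}\ge Z_w^{+-}/Z_w^{++}.\tag{8}$$

We also have

$$\ln\frac{Z_w^{++}}{Z_w^{--}}\le4hLw,\qquad \ln\frac{Z_W^{++}}{Z_W^{--}}\ge hL(W-1)-8KW.\tag{9}$$

The first bound follows from reversing all spins. For the second, attach side walls of the same sign as the floor and top, which changes each logarithm by at most $4KW$. By spin reversal, the logarithm of the ratio becomes $\int_{-h}^h\sum_i\langle s_i\rangle^+_{h'}\,dh'$. Each $\langle s_i\rangle^+_{h'}$ is at least $1/2$ by Lemma 1(a).

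Let $V^w$ be the box between rows $W-w$ and $W$ that extends $25\ell_0$ beyond $I$ on both sides. Let $\tilde I$ be the translate of $I$ to its floor. Cutting the bonds across the two vertical lines at the ends of $I$ shows that

$$\Big|\Phi_{V(I)}(I)-\ln\frac{Z_W^{+-}}{Z_W^{--}}\Big|\le8KW,\qquad \Big|\Phi_{V^w}(\tilde I)-\ln\frac{Z_w^{+-}}{Z_w^{--}}\Big|\le8KW .$$

Together with Eqs. (8) and (9), this gives

$$\Phi_{V(I)}(I)\ge\Phi_{V^w}(\tilde I)+hL(W-1-4w)-24KW .$$

Split $\tilde I$ into intervals of length $\ell_0$. Lemma 2 and translation invariance give $\mathbb E\,\Phi_{V^w}(\tilde I)\ge(L/\ell_0)[\varphi(\ell_0)-1]$. Since $hW^2$ is large,

$$\frac{\varphi(L)}L-\frac{\varphi(\ell_0)}{\ell_0}\ge h\Big(\frac W2-1\Big)-\frac1{\ell_0}-\frac{24KW}L\ge\frac{hW}4 .$$

The left side is the sum of $[\varphi(2\ell)-2\varphi(\ell)]/(2\ell)$ over $\ell=2^j\ell_0$ with $0\le j<n$. As $\sum_j2^{-j/2}<4$, some term is at least $2^{-j/2}hW/16$. For that term,

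$$\varphi(2\ell)-2\varphi(\ell)\ge hW\sqrt{\ell\ell_0}/8 ,$$

and $\ell_0\ge W/400$. ∎

We next bound the dependence on the pattern. Concentration of the interface free energy is familiar from first-passage percolation [11], as is its combination with a comparison of scales. For the diluted Ising model it was established by Wouts [12]. Here we need a form that is uniform in $R$ and allows a field.

**Lemma 4.** *If $W/400\le|I|=\ell\le800K/h$, then*

$$\mathbb P\Big(|\Phi_{V(I)}(I)-\varphi(\ell)|>C\sqrt{\ell R\Lambda}\Big)\le2e^{-3\Lambda}.$$

*Proof.* Write $\Phi=\Phi_{V(I)}(I)$. Group the variables $\xi_x$ into rectangular cells with sides between $R$ and $2R$. Cell $k$ affects $\eta$ only in a rectangle $B_k$ with sides at most $4R$.

Let $\Phi_k$ be the minimum of $\Phi$ over all patterns that agree with $\eta$ outside $B_k$. It does not depend on the variables in cell $k$. We claim that, for every $\eta$, the differences $\delta_k=\Phi-\Phi_k\ge0$ satisfy

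$$\delta_k\le CR,\qquad\sum_k\delta_k\le C\ell .\tag{10}$$

*A single cell.* Fix a rectangle $B=B_k$ that meets the box, and a minimizing pattern $\eta'$. Sum the weights touching $B$ over the interior spins of $B$, with all other spins fixed. Let $g$ be the ratio of these sums for $\eta'$ and $\eta$. Then

$$\delta_k=\ln\langle g\rangle^\emptyset-\ln\langle g\rangle^I,$$

where both averages use $\eta$. Only $CR$ bonds connect to the fixed spins. After division by a constant, therefore, $e^{-CR}\le g\le e^{CR}$. This proves the first bound in Eq. (10).

Let $B'$ be the part of the box within distance $C_1R$ of $B$, where $C_1$ is a large constant. At most $C\ell/R$ cells have $B'$ meeting $I$, and they contribute at most $C\ell$ to the sum. For the other cells, $g$ is the same function in both ensembles.

*Comparison with a pure phase.* Let $\gamma^\pm$ be the Gibbs measure on the interior vertices of $B'$ with all other spins equal to $\pm1$. For a spin next to $B$, the probability of being plus under $\nu^\emptyset$ exceeds that under $\gamma^-$ by at most the $\nu^\emptyset$-probability of a plus path from that spin to the outside of $B'$. To see this, reveal the plus clusters that reach outside $B'$ and apply monotonicity.

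By Lemma 1(a) and Eq. (2), the marginals next to $B$ differ by at most $CRe^{-K(C_1R-1)}$. Recall that $R\ge\ln(1/h)$ and $|\ln g|\le CR$. If $C_1$ is large, every measure between $\gamma^-$ and $\nu^\emptyset$ therefore gives $g$ a mean within a factor $e^{\pm h^2}$ of $\gamma^-(g)$. The same holds with the signs exchanged when $B'$ contains no boundary vertex.

Now condition $\nu^I$ on $\Gamma$. There are three cases.

1. A square meeting $\Gamma$ touches $B'$. Then $\langle g\mid\Gamma\rangle\ge e^{-CR}\langle g\rangle^\emptyset$.
2. No such square touches $B'$, and $B'$ lies outside $U$. The conditional measure outside $U$ is between $\gamma^-$ and $\nu^\emptyset$, so $\langle g\mid\Gamma\rangle\ge e^{-2h^2}\langle g\rangle^\emptyset$.
3. No such square touches $B'$, and $B'\subset U$. Then $B'$ contains no boundary vertex, and $\langle g\mid\Gamma\rangle\ge e^{-h^2}\gamma^+(g)$. The means $\gamma^\pm(g)$ are ratios of partition functions of $B'$. Reversing all spins gives $\gamma^+(g)\ge e^{-ChR^2}\gamma^-(g)$.

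Let $p_k$ and $q_k$ be the probabilities of cases 1 and 3. Jensen's inequality gives

$$\delta_k\le CRp_k+ChR^2q_k+2h^2 .$$

Since $\Gamma$ is connected, Lemma 1(b) gives $\sum_kp_k\le C\langle1+|\Gamma|/R\rangle\le C\ell/R$. It also gives $\sum_kq_k\le C\langle|U|\rangle/R^2\le CW\ell/R^2$. At most $CW\ell$ cells are involved and $hW\le1/4$, so Eq. (10) follows.

*Concentration.* By Eq. (10), $\delta_k\le C_2R$ and $\sum_k\delta_k^2\le v:=C_2R\ell$ for some constant $C_2$. We use the modified logarithmic Sobolev inequality for independent variables (Ref. [13], Theorem 6.6). With $\psi(u)=e^u-1-u$ and ${\rm Ent}\,Y=\mathbb E[Y\ln Y]-\mathbb EY\ln\mathbb EY$, it states that

$${\rm Ent}\,e^{\lambda\Phi}\le\sum_k\mathbb E\big[e^{\lambda\Phi}\psi(-\lambda\delta_k)\big]\qquad\text{for all real }\lambda .$$

For $|\lambda|\le1/(C_2R)$, the right side is at most $\lambda^2v\,\mathbb Ee^{\lambda\Phi}$. This says that the derivative of $\lambda^{-1}\ln\mathbb Ee^{\lambda\Phi}$ is at most $v$, so $\ln\mathbb Ee^{\lambda(\Phi-\mathbb E\Phi)}\le v\lambda^2$. Hence

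$$\mathbb P(|\Phi-\mathbb E\Phi|\ge t)\le2e^{-t^2/4v}\qquad\text{for }t\le2\ell .$$

Take $t=\sqrt{12v\Lambda}$, which is allowed because $R\Lambda$ is small compared with $\ell$. ∎

### D. Detachment of the wall

Lemmas 2–4 make a plus path along the floor very likely. On a planar lattice, such a path would shield the floor from the minus phase. On the sesquilayer, a minus path can cross it in the other layer. We handle this by counting disjoint paths.

**Lemma 5.** *If $A$ is large enough, the following holds with $\mathbb P$-probability at least $1-e^{-\Lambda}$. Take any $0\le a\le M-W$, and the Gibbs measure of the periodic strip with plus spins in row $a$ and minus spins in row $a+W$. Each vertex of row $a+1$ is joined to row $a+W$ by a minus path with probability at most $3e^{-10\Lambda}$.*

*Proof.* Call the vertex $o$, and take $\ell$ from Lemma 3. Let $I_1$ and $I_2$ be adjacent floor intervals of length $\ell$ that meet below $o$. Put $I=I_1\cup I_2$ and $V=V(I)$.

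Apply Lemma 4 to the three intervals, for all $a$ and all positions of $o$. The total exceptional probability is at most $6e^{-2\Lambda}\le e^{-\Lambda}$. Outside it, Lemmas 2(b) and 3 and Eq. (5) give

$$X\ge(A^{3/2}/160-C)\sqrt{\ell R\Lambda}.\tag{11}$$

By monotonicity, it suffices to bound $\nu^I(\mathcal T)$, where $\mathcal T$ is the event that a minus path joins $o$ to the minus part of the boundary of $V$.

Put $m=\lceil7\sqrt\ell+10\Lambda\rceil$ and $r=22m$. Then $r+2<\min(\ell,W)$. Let $Q$ consist of the vertices in the first $r$ rows above the floor that are within horizontal distance $r$ of $o$. Consider two families of paths, both avoiding $Q$:

- plus paths joining $I_1$ to $I_2$;
- minus paths joining a neighbor of $Q$ to the minus boundary.

Let $n_+$ and $n_-$ be the largest numbers of vertex-disjoint paths in these families.

The planar projection of a plus path, continued to the floor at both ends, separates $Q$ from the minus boundary. It therefore shares a site with the projection of each minus path. The plus path lies in $U$ and the minus path lies outside $U$, so the interlayer bond at that site belongs to $\Gamma$. Within disjoint families, different pairs give different bonds. Hence

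$$n_+n_-\le|\Gamma| .$$

By Lemma 1(b), $|\Gamma|\le40\ell<m^2$ except with probability $e^{-2\ell}\le e^{-10\Lambda}$. It remains to treat two cases.

*Case 1: $n_+<m$ and $|\Gamma|\le40\ell$.* By Menger's theorem, a set $Y\subset U$ of fewer than $m$ vertices meets every plus path of the first family. Set to $-1$ the spins of $Y$ and those in the outermost rows and columns of $Q$. Afterwards, no plus path joins $I_1$ to $I_2$.

At most $Cm$ spins have changed, so the weight has decreased by at most a factor $e^{Cm}$. The vertices of $Y$ lie among the $C\ell W\le Ch^{-2}$ vertices within distance $40\ell$ of $I$. Each new configuration therefore has at most $e^{Cm\ln(1/h)}$ preimages. By Eq. (7), this case has probability at most $\exp[Cm\ln(1/h)-X]$.

Since $\ln(1/h)\le\min(R,\Lambda)$ and $R\Lambda\le\ell$, we have $m\ln(1/h)\le C\sqrt{\ell R\Lambda}$. By Eq. (11), the probability is at most $e^{-10\Lambda}$ once $A$ is large.

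*Case 2: $n_-<m$ and $\mathcal T$ occurs.* Menger's theorem gives a set $Y$ of fewer than $m$ vertices outside $Q$ that meets every minus path of the second family. Remove $Y$ and consider the minus cluster of $o$.

This cluster reaches the edge of $Q$, so its diameter is at least $r-1$. It is not adjacent to the minus boundary, since otherwise the last portion of a path within it would belong to the second family and avoid $Y$. All bonds leaving the cluster are therefore broken, except for at most $5m$ that end in $Y$. One of its contours encloses it. By Eq. (6), this case has probability at most

$$\sum_{n\ge r-1}D^ne^{-(2K-1)n+20Km}\le2e^{-K(2m-1)}\le e^{-10\Lambda}.\qquad∎$$

### E. Proof of Theorem 1

Fix a pattern for which Lemma 5 holds. Let $\pi=\pi_{M+1}$ be the equilibrium measure of the sample. For $1\le b\le M$, let $\pi_b$ be $\pi$ conditioned on minus spins in all rows from $b$ onward. These measures increase with $b$. Let $\mathcal K$ be the minus cluster attached to row $b$.

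*The minus cluster stays near row $b$.* We claim that

$$\pi_b(\mathcal K\text{ meets a row}\le a)\le6aNe^{-10\Lambda}\qquad(0\le a\le b-W+1).\tag{12}$$

This is trivial for $a=0$. To pass from $a$ to $a+1$, reveal the rows up to $a$, the minus clusters that meet them, and the neighbors of these clusters. This determines whether $\mathcal K$ meets these rows.

If it does not, then $\mathcal K$ has the same law as under $\pi_b$ conditioned on all revealed vertices being plus. That measure dominates the strip measure of Lemma 5. Summing over the at most $2N$ vertices of row $a+1$ proves Eq. (12).

Given $\mathcal K$, the remaining spins have plus boundary conditions, so they dominate $\pi$. For a vertex $i$ in a row $\le b-W+1$, it follows that

$$\pi(s_i=+)-\pi_b(s_i=+)\le6e^{-9\Lambda}.$$

Since $\pi_b\preceq\pi_{b+1}\preceq\pi$, Eq. (2) shows that

$$\pi_b\text{ and }\pi_{b+1}\text{ differ by at most }12e^{-8\Lambda}\text{ on the rows}\le b-W+1.\tag{13}$$

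*A strip equilibrates in time $e^{CW}$.* We use the canonical-path bound [14]. Take a strip of at most $W$ rows, with arbitrary boundary spins, and order its $n\le2NW$ spins by $x_1$. At most $CW$ bonds connect any initial segment of this order to the rest.

Pass from $s$ to $s'$ by changing the spins in this order. Let $u$ be an intermediate configuration, and let $\bar u$ take the complementary parts of $s$ and $s'$. The product of the weights of $s$ and $s'$ is at most $e^{CW}$ times that of $u$ and $\bar u$, because only the cut bonds fail to cancel. The pair $(s,s')$ is determined by the transition and $\bar u$. The flip rates are bounded below, so the relaxation time is at most $n^2e^{CW}$.

Every configuration has probability at least $e^{-Cn}$, and $\Lambda\le W$. A time $t_0=e^{CW}$ therefore brings the strip within $e^{-8\Lambda}$ of its Gibbs measure from any initial state.

*Sweeping the strip across the sample.* We use the censoring inequality of Peres and Winkler [15], in the continuous-time form of Ref. [16]. For ferromagnetic Glauber dynamics started from the all-minus state, it states that suppressing updates according to a schedule fixed in advance cannot reduce the total-variation distance to equilibrium. Growth by successive equilibration of regions also appears in Refs. [7, 8, 16].

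At stage $b=1,\dots,M$, update only the rows $\max(1,b-W+2),\dots,b$, for a time $t_0$. The initial state is $\pi_1$. By Eq. (13), stage $b$ takes $\pi_b$ to within $13e^{-8\Lambda}$ of $\pi_{b+1}$. After all stages, the distance to $\pi$ is at most $13Me^{-8\Lambda}\le e^{-\Lambda}$. Suppressing all later updates extends this bound to every time beyond $Mt_0\le e^{CW}$. This proves the statement about total variation.

*Equilibrium is reversed.* By the Griffiths inequality and the random-cluster comparison [9], $\pi(s_i)$ is at least the probability that $i$ is connected to row $0$ in independent bond percolation with parameter $\tanh K$. Use only the first-layer bonds and the interlayer bond at $i$.

The number of simple dual paths or circuits of length $n$ separating $i$ from row $0$ grows at most exponentially in $n$, at an absolute rate. For those that wind around the sample, the choice of position is absorbed because $n\ge N\ge\Lambda$. The Peierls sum thus gives $\pi(s_i)\ge0.9$ if $K_0$ is large. The equilibrium fraction of plus spins is then at least 95%, and Eq. (3) follows. ∎

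### F. Proof of Theorem 2

Fix one of the square islands. By monotonicity, freezing all spins outside it at $+1$ only speeds up its reversal. Put $d=\lfloor\min(\rho/2,1/(8h))\rfloor$. Let $\mathcal R$ be the set of island configurations in which every plus cluster has diameter at most $d$. Let $\nu_{\mathcal R}$ be the Gibbs measure conditioned on $\mathcal R$.

Consider a plus cluster of such a configuration. The island vertices outside its bounding rectangle form a connected set. As in Sec. III B, but using only bonds within the island, the cluster is enclosed by a contour $\partial U$ of $n$ broken bonds. The set $U$ lies in the bounding rectangle, and $|U|\le2(d+1)n$. Flipping $U$ makes both ends of every contour bond minus, so the new configuration is again in $\mathcal R$.

Let $k$ be the number of bonds from $U$ to the frozen spins. All of them are in the first layer. From each such bond, move straight into the island until the first layer leaves $U$. This selects a first-layer bond of the contour. At the starting site, either the interlayer bond is on the contour, or the same walk in the second layer selects a second-layer bond of the contour.

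The set $U$ cannot touch two opposite edges of the island. Hence each in-plane bond is selected at most once, and each interlayer bond at most twice. Let $n_1$, $n_2$ and $n_{12}$ count the first-layer, second-layer and interlayer bonds of the contour. Then $k\le n_1$ and $k\le n_2+2n_{12}$, so $k\le2n/3$.

Flipping $U$ therefore multiplies the weight by at least $e^{2Kn/3-n}$. Under $\nu_{\mathcal R}$, a given vertex consequently lies in a plus cluster of diameter at least $r$ with probability at most $2e^{-K\max(r,1)/3}$.

Start the island from $\nu_{\mathcal R}$, which can only raise the process. Compare it with the stationary dynamics that rejects moves out of $\mathcal R$. The two agree until the first rejection, which requires a cluster of diameter at least $(d-1)/2$. For every spin of the island,

$$\Pr[s_i(t)=+1]\le2e^{-K/3}+8\rho^4t\,e^{-K(d-1)/6}.$$

This is at most $0.12$ for $t\le e^{K(d-1)/6}/(80\rho^4)$. Up to that time, the mean unreversed fraction of the sample is at least $0.88/5$, which exceeds 10%. ∎

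## IV. Conclusion

At low temperatures, the $1/H$ barrier of Ref. [4] cannot be extrapolated to weak fields in any sesquilayer whose islands have a finite correlation range. Theorem 1 bounds the barrier by $H^{-2/3}$, up to logarithms, for the full spin dynamics. Overhangs and second-layer spins are included, and no roughness exponent is assumed. For square islands, Eq. (4) places the crossover at the field where the critical fluctuation and the islands have the same size, to within the logarithm of the sample area.

The bound also changes the predicted frequency dependence. Apply the field $h(t)=h_0\sin\omega t$, with $h_0$ fixed and time measured in Monte Carlo steps per spin. Define the coercivity $H_c$ as the field at which the mean magnetization first changes sign.

The field spends a time at least $h/(h_0\omega)$ between the values $h$ and $2h$. If this time exceeds $t_*$, monotonicity shows that the sample reverses before the field reaches $2h$. Choose $h$ so that $\ln t_*=\frac12\ln(1/\omega)$. For small $\omega$, with probability at least $1-1/(NM)$, we obtain

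$$\frac{\mu H_c}{k_BT}\le C\,\frac{(R\Lambda)^{1/2}}{[\ln(1/\omega)]^{3/2}}.\tag{14}$$

The hypotheses of Theorem 1 are met if $N\ge\ln^3(1/\omega)$, $R\ge2\ln\ln(1/\omega)$ and $R\Lambda\le c\ln(1/\omega)$. For given islands, and samples of such width whose area is polynomial in $\ln(1/\omega)$, Eq. (14) becomes

$$\frac{k_BT}{\mu H_c}\ge c\,\frac{[\ln(1/\omega)]^{3/2}}{\ln\ln(1/\omega)}.$$

The linear relation between $1/H_c$ and $\ln\omega$ proposed in Ref. [4] can therefore hold only over an intermediate range of frequencies. This does not conflict with the fits made there, which concern stronger fields and higher temperatures.

We do not expect the exponent $2/3$ to be optimal. Our proof bounds the thickness of the unreversed layer in front of the wall and then pays a barrier proportional to that thickness. Wetting theory predicts a thickness of order $H^{-1/2}$ [17], so reaching the creep exponent $1/4$ should also require a finer treatment of the motion within this layer. That problem remains open for the sesquilayer, as does the extension of the bounds to temperatures near the Curie point.
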